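# Every graph has a 4-free embedding: a short proof and a sharp extension of Thompson's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson proved that a graph with a strong embedding in a closed orientable surface has a 2-free embedding in $S^3$: the fundamental group of the complement is free, and stays free when any one or two edges are deleted. We give a short, elementary proof that needs no surface and applies to every finite graph. Draw a depth-first search tree in a plane, and route each remaining edge along the boundary of a cone over its tree path. With a little more algebra, the same construction gives every finite graph a 4-free embedding. The number 4 is best possible.

## 1. Introduction

Graphs are finite and may have loops and multiple edges. Embeddings are piecewise linear. For a graph $\Gamma\subset S^3$ and a set $F$ of edges, let $\Gamma-F$ be obtained by deleting the interiors of the edges in $F$, and put
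$$G_F=\pi_1\bigl(S^3\setminus(\Gamma-F)\bigr).$$
Following Thompson [8], the embedding is **$k$-free** if $G_F$ is a free group whenever $|F|\le k$. The **freeness index** of an abstract graph is the largest $k$ for which it has a $k$-free embedding.

### Previous results

An embedding of a graph in a surface is *strong* if the closure of every face is an embedded disk. The main theorem of [8] is the following.

**Theorem (Thompson [8, §10]).** *If $\Gamma$ has a strong embedding in a closed orientable surface, then $\Gamma$ has a 2-free embedding in $S^3$.*

Her proof, the only one I know of, places the surface in $S^3$ as a Heegaard surface adapted to all essential curves that meet the graph twice. It uses a double induction, smoothing and outermost-arc arguments for those curves, and a criterion for two handlebodies glued along an annulus to form a handlebody.

Thompson also proved that every graph has a 1-free embedding, that Hamiltonian graphs have 3-free embeddings, and that the Petersen graph has freeness index 4 [8, §§5–7]. She asked whether all graphs have freeness index at least 2, 3 or 4. She conjectured that every graph has index at least 2 and that some graph has index exactly 2 [8, §11].

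For bridgeless cubic graphs, the bound 2 would follow from her theorem and the orientable cycle double cover conjecture. The recent proof of the ordinary cycle double cover conjecture (see [3]) does not supply orientability.

### New results

**Theorem A.** *Every finite graph has a 2-free embedding in $S^3$.*

This is Thompson's theorem with its hypothesis removed, and Section 2 is its entire proof. The only topological inputs are van Kampen's theorem and the fact that a collapsible polyhedron in $S^3$ has simply connected complement.

Section 3, which is not needed for Theorem A, takes the same construction further.

**Theorem B.** *Every finite graph has a 4-free embedding in $S^3$.*

The Petersen graph shows that 4 cannot be replaced by 5. Theorem B therefore answers Thompson's question completely. The first half of her conjecture is true and the second half is false. (Here we disregard graphs with fewer than four edges, whose index one might cap at the number of edges.)

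### Sources of the ideas

Adding an edge parallel to a path is the device Thompson uses for her 1-free and Hamiltonian results. Systems of disjoint disks also appear in book embeddings and in the leveled embeddings of Barthel and Buccoliero [1]. The new observation is that a depth-first search tree lets us add all non-tree edges at once, along disks with disjoint interiors that occur in the same order around every tree edge. The use of depth-first search follows Tarjan [7]. The sorting rule in Section 3.3 comes from the planarity test of Hopcroft and Tarjan [2].

## 2. Proof of Theorem A

By van Kampen's theorem, deleting the interior of an edge changes the group of the complement by killing a meridian of that edge. Deleting an edge thus has the same effect as deleting one piece of a subdivision of it, so we may subdivide and assume that $\Gamma$ has no loops. We may also assume that $\Gamma$ is connected, since placing the components in disjoint balls gives the free product of their groups.

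### 2.1. The tree

Let $T$ be a rooted depth-first search spanning tree of $\Gamma$. Its basic property is that every edge outside $T$, called a **back edge**, joins a vertex to one of its ancestors [7]. Indeed, whichever end of an edge the search reaches first, it reaches the other end before it retreats from the first.

Picture the root at the top, and let $\delta(v)$ be the depth of a vertex $v$. The edges **leaving** $v$ are the tree edges from $v$ to its children and the back edges from $v$ to its ancestors. At each vertex, order the leaving edges arbitrarily.

Now *visit* the root. To visit $v$ means to go through the edges leaving $v$ in order:

- at a back edge, give it the next unused name $e_1,e_2,\dots,e_n$;
- at a tree edge, visit the child before going on.

Number the vertices $\nu(v)=1,2,\dots$ in the order in which their visits begin. Place $v$ at
$$(x,y,z)=(\nu(v),\,-\delta(v),\,0)\in\mathbb R^3\subset S^3,$$
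and draw the edges of $T$ straight.

If $u$ and $v$ have the same depth and $u$ is to the left of $v$, then the visit to $u$ ends before the visit to $v$ begins. So the children of $u$ are to the left of the children of $v$, and $T$ is embedded.

Let $P_i$ be the path in $T$ joining the ends of $e_i$. The coordinate $y$ is strictly monotone along $P_i$. Moreover,
$$\text{if } i<j,\text{ and } p\in P_i,\ q\in P_j \text{ satisfy } y(p)=y(q),\text{ then } x(p)\le x(q).\tag{1}$$
For vertices $p,q$ this holds because $e_i$ is named during the visit to $p$, and $e_j$ during the visit to $q$. For other points it follows by linear interpolation.

### 2.2. The cones

Let $D_i$ be the cone over $P_i$ with apex $(i,0,1)$. It is a disk whose boundary consists of $P_i$ and two straight segments. **Embed $e_i$ as the union of these two segments.**

The points of $D_i$ with $z=t$ are
$$(1-t)\,p+t\,(i,0,1),\qquad p\in P_i .$$
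For $0<t<1$, the $y$-coordinate of such a point determines $y(p)$, and hence $p$. By (1), for fixed $t$ and $y$, the $x$-coordinate $(1-t)x(p)+ti$ increases strictly with $i$. At $t=1$ there are only the apexes. Therefore:

> $(*)$ A line in $\{z>0\}$ parallel to the $x$-axis meets each $D_i$ at most once. The disks that it meets, it meets at distinct points and in increasing order of $i$.

In particular the disks are disjoint away from $T$. We have thus embedded $\Gamma$, and $D_i\cap\Gamma=\partial D_i$. Co-orient each $D_i$ by the positive $x$-direction.

### 2.3. The group

A word in a linearly ordered alphabet is **increasing** if it is a product of distinct letters, each with exponent $+1$, in increasing order. The empty word counts as increasing. For $S\subseteq\{1,\dots,n\}$, let $w(S)$ be the increasing product of the letters $\mu_i$, $i\in S$. For any edge $f$ of $\Gamma$, put
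$$S_f=\{\,i: f\subset\partial D_i\,\},\qquad w_f=w(S_f).$$

**Lemma 1.** *For every set $F$ of edges,*
$$G_F\cong\langle\,\mu_1,\dots,\mu_n\mid w_f\ \ (f\in F)\,\rangle.\tag{2}$$

*Proof.* Let $X=T\cup D_1\cup\dots\cup D_n$. Each $D_i$ collapses from its free side $e_i$ onto $P_i$. So $X$ collapses to $T$, and then to a point. A regular neighborhood of $X$ is therefore a ball, and so is the closure of its complement [5, Ch. 3]. Hence $S^3\setminus X$ is simply connected.

Cutting $S^3\setminus\Gamma$ along the $n$ disjoint open disks $\operatorname{int}D_i$ leaves $S^3\setminus X$. By van Kampen's theorem, $\pi_1(S^3\setminus\Gamma)$ is free on generators $\mu_1,\dots,\mu_n$ dual to the disks. That is, one reads off a loop by writing $\mu_i^{\pm1}$, according to the co-orientation, each time it crosses $D_i$.

A meridian of $e_i$ crosses only $D_i$, once, so it reads $\mu_i=w_{e_i}$ when suitably oriented.

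For a tree edge $f$, consider the plane $y=\text{const}$ through the midpoint $q$ of $f$. Near $q$, this plane meets $X$ in $q$ and one segment for each $i\in S_f$, running from $q$ into $\{z>0\}$. By $(*)$, these segments occur from left to right in increasing order of $i$. A small circle about $q$ in this plane, suitably oriented, therefore reads $w_f$.

Killing the meridians of the edges in $F$ gives (2). ∎

**Lemma 2.** *A group presented by at most two increasing relators is free.*

*Proof.* Discard empty and repeated relators. An increasing word is determined by its set of letters. So if any relator remains, some letter occurs in exactly one relator, and it occurs there once. Solve for that letter, and delete both the letter and the relator. Repeat until no relator remains. ∎

By Lemmas 1 and 2, $G_F$ is free whenever $|F|\le2$. This proves Theorem A, and with it Thompson's theorem. ∎

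## 3. Proof of Theorem B

We keep the embedding of Section 2 and work only with the presentation (2). We use two reductions for presentations with increasing relators. Call a letter **private** if it occurs in exactly one relator.

**(R1)** If a relator is a single letter, we may discard the relator and erase that letter everywhere. The group is unchanged and the other relators remain increasing.

**(R2)** If a relator contains a private letter, it suffices to prove freeness with that relator omitted. Indeed, omitting it replaces the group $G$ by $G*\mathbb Z$, and subgroups of free groups are free.

### 3.1. A change of basis

Let $t_i$ be the depth of the upper end of $e_i$. For a tree edge $f$ with lower end $v$, put $\delta(f)=\delta(v)$, and let $B_f$ be the set of $i$ such that $e_i$ leaves $v$ or a descendant of $v$. These are the back edges named during the visit to $v$, so $B_f$ is an interval of integers, possibly empty. We have
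$$S_f=\{\,i\in B_f: t_i<\delta(f)\,\}.\tag{3}$$

A tree edge $g\ne f$ is **below** $f$ if the path in $T$ from the root to $g$ passes through $f$. In that case $B_g\subseteq B_f$. If neither of two distinct tree edges $f,g$ is below the other, then $B_f\cap B_g=\varnothing$.

**Lemma 3.** *Let $F$ be a set of tree edges. Let $I$ be an interval such that, for each $f\in F$, either $I\subseteq B_f$ or $I\cap B_f=\varnothing$. Then the free group on $\{\mu_i:i\in I\}$ has a basis containing every nonempty word $w(S_f\cap I)$, $f\in F$.*

*Proof.* By (3), each $S_f\cap I$ is empty or equals $\{i\in I:t_i<\delta(f)\}$. So the distinct nonempty sets among them form a chain $A_1\subsetneq\dots\subsetneq A_r$. Put $A_0=\varnothing$ and choose $i_j\in A_j\setminus A_{j-1}$.

For $j=r,r-1,\dots,1$ in turn, replace the basis element $\mu_{i_j}$ by $w(A_j)$. Each step gives a basis, because no letter of $w(A_j)$ has yet been replaced and $\mu_{i_j}$ occurs in it exactly once. ∎

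To **compress** $I$ means to put this new basis, in any order, in the place of the letters $\mu_i$, $i\in I$, in the alphabet. Since $I$ is an interval, $w(S_f\cap I)$ is a consecutive block of $w_f$. After compression that block is empty or a single letter, so the relators are still increasing. Two nonempty blocks become the same letter exactly when they were equal. Disjoint intervals can be compressed simultaneously.

### 3.2. Three edges, and most sets of four

Call a member of a set $F$ of tree edges **lowest** if no member of $F$ is below it.

**Lemma 4.** *The group $G_F$ is free in each of the following cases:*

1. *$F$ contains at most three tree edges;*
2. *$F$ consists of four tree edges, at least two of which are lowest.*

*Proof.* If $F$ contains a back edge $e_i$, apply (R1) to its relator $\mu_i$. After renumbering, the result is the presentation (2) for the graph $\Gamma-e_i$ and the set $F\setminus\{e_i\}$, with the same tree and the inherited orders. So we may assume that $F$ consists of tree edges.

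The intervals $B_h$, for the lowest members $h$ of $F$, are disjoint and satisfy the hypothesis of Lemma 3. Compress them all. Each corresponding $w_h$ is now empty or a single letter, and can be removed, using (R1) if necessary. In both cases at most two increasing relators remain, and Lemma 2 applies. ∎

Thus the embedding of Section 2 is 3-free for every choice of orders.

### 3.3. Four edges

We now choose the orders. For a back edge $e$, let $\operatorname{low}(e)$ be the depth of its upper end. For a tree edge $f$ with lower end $v$, let $\operatorname{low}(f)$ be the minimum of $\operatorname{low}(e)$ over the back edges $e$ leaving $v$ or a descendant of $v$, or $\infty$ if there are none. These numbers depend only on $\Gamma$ and the rooted tree $T$.

At every vertex, order the leaving edges by nondecreasing $\operatorname{low}$. Then
$$\text{if } B_f\neq\varnothing,\text{ the least element of } B_f \text{ minimizes } t_i \text{ over } i\in B_f.\tag{4}$$
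Indeed, the first edge leaving the lower end of $f$ has the same value of $\operatorname{low}$ as $f$. Repeatedly following first edges preserves this value and leads to the first back edge of $B_f$.

By Lemma 4, it remains to treat a set $F=\{f_1,f_2,f_3,f_4\}$ of tree edges with each $f_{j+1}$ below $f_j$. Write $w_j,S_j,B_j$ for $w_{f_j},S_{f_j},B_{f_j}$. Any three of the four relators present a free group, by Lemma 4. In particular we may assume that $w_4$ is nonempty.

Split $B_3$ into consecutive intervals $L,B_4,R$, where $L$ or $R$ may be empty. All three satisfy the hypothesis of Lemma 3, and by (3),
$$S_1\cap I\subseteq S_2\cap I\subseteq S_3\cap I\quad(I=L,B_4,R),\qquad S_3\cap B_4\subseteq S_4.\tag{5}$$
Compress the three intervals. The relators become
$$w_4=u_4,\qquad w_3=a\,u_3\,b,\qquad w_j=c_j\,a_j\,u_j\,b_j\,d_j\quad(j=1,2).$$
Here the $a$'s, $u$'s and $b$'s come from $L$, $B_4$ and $R$ respectively, and each is a single letter or empty. The words $c_j$ and $d_j$ consist of letters before and after $B_3$.

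If $u_3\ne u_4$, then $u_4$ is private by (5), and (R2) finishes the proof. So assume $u_3=u_4$, and erase this letter by (R1). Three increasing relators remain:
$$ab,\qquad c_2\,a_2\,u_2\,b_2\,d_2,\qquad c_1\,a_1\,u_1\,b_1\,d_1,$$
where $u_1$ and $u_2$ may have become empty.

If these three relators have a private letter, we are done by (R2) and Lemma 2. So assume they have none. This has two consequences.

- A letter that does not occur in $ab$ occurs in both or neither of the other relators. Hence $c_1=c_2=:c$, $u_1=u_2=:u$ and $d_1=d_2=:d$.
- We have $a_2=a$, since otherwise $a$ would be a private letter by (5). Then $a_1$ equals $a$ or is empty, since otherwise it would be private. Likewise $b_2=b$, and $b_1$ equals $b$ or is empty.

The three relations are therefore equivalent to
$$ab=1,\qquad c\,a\,u\,b\,d=1,\qquad a\,u\,b=a_1\,u\,b_1 .$$
We claim that the third is either redundant or can be replaced by a relator that is a single letter.

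*Suppose $u$ is empty.* Given $ab=1$, the third relation says $a_1b_1=1$. The word $a_1b_1$ is $ab$, a single letter, or empty, so the claim holds.

*Suppose $u$ is a letter.* It occurs in $w_1$, so $S_1$ meets $B_4\subseteq B_3$. By (3) and (4), the least element of $B_3$ belongs to $S_1$. Hence either $L$ is empty or $S_1\cap L\neq\varnothing$, and in both cases $a_1=a$. The third relation now says $b=b_1$. It is either trivial or sets the letter $b$ equal to $1$, so the claim holds again.

Remove the third relation, using (R1) if necessary. Two increasing relators remain, so $G_F$ is free by Lemma 2. This proves Theorem B. ∎

### 3.4. Sharpness

This observation is Thompson's [8, §5]. Every embedding of the Petersen graph contains two disjoint cycles forming a nontrivial link [4, 6]. The graph has ten vertices and girth five, so both are 5-cycles, and the link is what remains after the other five edges are deleted. The group of a nontrivial link is not free. Hence the Petersen graph has no 5-free embedding, and Theorem B is best possible.

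## References

1. S. Barthel and F. Buccoliero, *Properties of leveled spatial graphs*, arXiv:2409.14974 (2024).
2. J. Hopcroft and R. Tarjan, *Efficient planarity testing*, J. ACM **21** (1974), 549–568.
3. S. Oum, *A proof of the cycle double cover conjecture by OpenAI: An exposition*, arXiv:2607.16356 (2026).
4. N. Robertson, P. D. Seymour and R. Thomas, *Linkless embeddings of graphs in 3-space*, Bull. Amer. Math. Soc. **28** (1993), 84–89.
5. C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
6. H. Sachs, *On a spatial analogue of Kuratowski's theorem on planar graphs – an open problem*, in: Graph Theory (Łagów, 1981), Lecture Notes in Math. 1018, Springer, 1983, 230–241.
7. R. Tarjan, *Depth-first search and linear graph algorithms*, SIAM J. Comput. **1** (1972), 146–160.
8. A. Thompson, *The freeness index of a graph*, arXiv:2206.12939 (2022).
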